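\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of the polynomial Roth theorem]{A short proof of the polynomial Roth theorem on sets of fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a real polynomial of degree at least two with $P(0)=0$. Fraser, Guo and Pramanik found patterns $x,x+t,x+P(t)$ in closed subsets of $[0,1]$ that carry a measure with a suitable ball condition and Fourier decay. We give a short, self-contained proof of their theorem which does not use the Fourier decay. The smoothing estimate is obtained by applying H\"ormander's $L^2$ argument in physical space, and the pattern is then found by taking a weak limit.
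\end{abstract}

\maketitle

\section{\bf Statement of results}

Fix a real polynomial $P$ with $P(0)=0$ and $\deg P\ge 2$. Our aim is a short proof of the following theorem.

\begin{thm}[Fraser, Guo and Pramanik \cite{FGP22}]\label{thm:FGP}
There is $s_0=s_0(P)>0$ with the following property. Given $\beta\in(1-s_0,1)$ and $C_1,C_2,B>0$, one can find $\alpha_0\in(0,1)$ such that, whenever $\alpha_0<\alpha<1$ and a closed set $E\subset[0,1]$ carries a probability measure $\mu$ with
\begin{align}
&\mu([x,x+\epsilon])\le C_1\epsilon^{\alpha} &&(x\in\R,\ 0<\epsilon\le 1),\tag{A}\label{A}\\
&|\widehat\mu(k)|\le C_2(1-\alpha)^{-B}|k|^{-\beta/2} &&(k\in\Z\setminus\{0\}),\tag{B}\label{B}
\end{align}
there are $x$ and $t>0$ with $x,\,x+t,\,x+P(t)\in E$.
\end{thm}

The argument never uses \eqref{B}, so we prove a stronger statement.

\begin{thm}\label{thm:main}
Given $C_1,\delta>0$, there is $\alpha_0=\alpha_0(P,C_1,\delta)\in(0,1)$ with the following property. If $\alpha_0<\alpha<1$ and a closed set $E\subset[0,1]$ carries a probability measure satisfying \eqref{A}, then $E$ contains three distinct points $x,\,x+t,\,x+P(t)$ with $0<t<\delta$.
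\end{thm}

Theorem \ref{thm:FGP} follows with any $s_0\in(0,1)$, and with $\alpha_0$ independent of $\beta$, $C_2$ and $B$. Our proof is by compactness and gives no numerical value for $\alpha_0$. The pigeonholing in \cite{FGP22} could in principle give one. \\

We recall some earlier work. Conditions \eqref{A} and \eqref{B} were introduced by \L aba and Pramanik \cite{LP09} to find three-term arithmetic progressions. That Fourier decay can be dispensed with for curved patterns is not a new observation; it was proposed for the present problem by Krause \cite{Kra19}. Using the spectral gap method of Kuca, Orponen and Sahlsten \cite{KOS23}, Zhu \cite{Zhu26} treated quadratic polynomials with $|P'(0)|<1$, and Choudhary, Liang and Shen \cite{CLS26} a class of analytic curves, in sets of nearly maximal Hausdorff content. Krause and de Orellana \cite{KdO25} need only a lower bound on the content. They allow longer patterns, made of polynomials that vanish to different orders at the origin; for our pattern this means $P'(0)=0$.

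The papers \cite{Zhu26,CLS26,KdO25} all take a smoothing inequality from elsewhere, and that inequality is the hardest step. The first one is due to Bourgain \cite{Bou88}, for $P(t)=t^2$. Other proofs and extensions were given by Li \cite{Li13}, Christ \cite{Chr20}, Christ and Zhou \cite{CZ24}, Durcik and Roos \cite{DR22}, and Hsu and Lin \cite{HL24}. See also Pham \cite{Pha26} for an approach to three-point configurations through Fourier integral operators. \\

We now describe the proof, which includes a proof of the smoothing inequality. For a real function $\chi\in C_c^\infty(\R)$ put
\begin{equation}
T(f,g)(x):=\int f(x+t)\,g(x+P(t))\,\chi(t)\,dt.
\end{equation}
It is enough to treat one cutoff $\chi$, supported near a generic point.

\begin{prop}\label{prop:smoothing}
All but finitely many $t_0\in\R$ lie in an open interval $I$ with the following property. Let $\chi\in C_c^\infty(I)$ be real, let $N\ge1$, and let $f,g\in L^2(\R)$ be such that
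\begin{equation}\label{eq:support}
1+|\eta|+|\zeta|\ge N\quad\text{whenever}\quad\widehat f(\eta)\,\widehat g(\zeta)\ne0.
\end{equation}
Then
\begin{equation}\label{eq:smoothing}
\|T(f,g)\|_2\lesssim N^{-1/6}\|f\|_2\|g\|_2.
\end{equation}
\end{prop}

To prove this we expand $\|T(f,g)\|_2^2$, separate small frequency shifts from large ones, and treat the large ones by H\"ormander's argument \cite{Hor73}. This outline is Li's \cite{Li13} and is followed in \cite{FGP22}; for the exponent $1/6$ see also Xiao \cite{Xia17}. The difference is where H\"ormander's argument is applied. In \cite{FGP22} it is applied in the frequency variables. That requires a case analysis of the frequencies, a stationary phase expansion of the multiplier, and a sublevel set estimate for a third derivative of the resulting phase. We apply it in the two copies of the variable $t$, and none of these steps is needed. The only result on oscillatory integrals that we quote is van der Corput's lemma.

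Theorem \ref{thm:main} is then proved by contradiction. Counterexamples with $\alpha\to1$ have a weak limit with a bounded density. The limit has a positive count of patterns because translation is continuous in $L^1$, and Proposition \ref{prop:smoothing} shows that the count passes to the limit. The link between smoothing and weak continuity is known from Christ \cite{Chr20}, following Joly, M\'etivier and Rauch \cite{JMR95}. Here it replaces the energy pigeonholing of \cite{FGP22,KdO25} and the spectral gap construction of \cite{Zhu26,CLS26}. Since $\chi$ is chosen after the limit is taken, we never need to know how constants depend on the scale of $t$. Nor do we need to construct a measure on the set of patterns. \\

{\bf Organisation of paper.} Section \ref{sec:smoothing} reduces Proposition \ref{prop:smoothing} to a bilinear estimate, which is proved in Section \ref{sec:osc}. Section \ref{sec:patterns} contains the proof of Theorem \ref{thm:main}. \\

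{\bf Notation.} We put $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-x\xi)\,dx$. Constants implied by $\lesssim$ may depend on $P$, $I$, $\chi$ and $C_1$, and on nothing else.

\section{\bf Smoothing estimate: Proof of Proposition \ref{prop:smoothing}}\label{sec:smoothing}

The following lemma is proved in the next section.

\begin{lem}\label{lem:osc}
All but finitely many $t_0\in\R$ lie in a bounded open interval $I$ on which $|P''|$ is bounded away from zero, and such that
\begin{equation}\label{eq:osc}
\Big|\iint F(t-s)\,G(P(t)-P(s))\,e\big(\xi(s-P(s))\big)\,\chi(t)\chi(s)\,dt\,ds\Big|
\lesssim|\xi|^{-1/2}\|F\|_2\|G\|_2
\end{equation}
for every real $\chi\in C_c^\infty(I)$, every $\xi\ne0$, and all continuous $F,G\in L^2(\R)$.
\end{lem}

Take $I$ from the lemma and let $\chi\in C_c^\infty(I)$ be real. The multiplier of $T$ is
\[
m(\eta,\zeta):=\int e(\eta t+\zeta P(t))\,\chi(t)\,dt,
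\]
and it obeys the standard bound
\begin{equation}\label{eq:vdC}
|m(\eta,\zeta)|\lesssim(1+|\eta|+|\zeta|)^{-1/2}.
\end{equation}
Indeed, $m$ is bounded. If $|\eta|\ge2|\zeta|\sup_I|P'|$, one integration by parts gives $|m|\lesssim|\eta|^{-1}$. Otherwise we use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste93}: if $\phi$ is real and smooth with $|\phi''|\ge\lambda>0$ on $I$, then $|\int e(\phi)\chi|\lesssim\lambda^{-1/2}$. This gives $|m|\lesssim|\zeta|^{-1/2}$.

We may assume that $\widehat f$ and $\widehat g$ are bounded and compactly supported. The general case follows by truncating them and using Fatou's lemma, since $\|T(f,g)\|_1\le\|\chi\|_1\|f\|_2\|g\|_2$. By Fourier inversion,
\begin{equation}\label{eq:That}
\widehat{T(f,g)}(\omega)=\int\widehat f(\eta)\,\widehat g(\omega-\eta)\,m(\eta,\omega-\eta)\,d\eta.
\end{equation}
Define $F_\xi$ and $G_\xi$ by
\[
\widehat{F_\xi}(\eta)=\widehat f(\eta)\,\overline{\widehat f(\eta-\xi)},\qquad
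\widehat{G_\xi}(\zeta)=\widehat g(\zeta)\,\overline{\widehat g(\zeta+\xi)}.
\]
Apply Plancherel's theorem and expand the square of \eqref{eq:That}, calling the two integration variables $\eta$ and $\eta-\xi$ and setting $\zeta=\omega-\eta$. This gives $\|T(f,g)\|_2^2=\int J(\xi)\,d\xi$, where
\begin{equation}\label{eq:J}
J(\xi):=\iint\widehat{F_\xi}(\eta)\,\widehat{G_\xi}(\zeta)\,m(\eta,\zeta)\,\overline{m(\eta-\xi,\zeta+\xi)}\,d\eta\,d\zeta.
\end{equation}
We estimate $J(\xi)$ in two ways.

Wherever the integrand in \eqref{eq:J} is nonzero, both values of $m$ are $O(N^{-1/2})$, by \eqref{eq:support} and \eqref{eq:vdC}. By Cauchy--Schwarz, $\|\widehat{F_\xi}\|_1\le\|f\|_2^2$ and $\|\widehat{G_\xi}\|_1\le\|g\|_2^2$. Hence
\begin{equation}\label{eq:small}
|J(\xi)|\lesssim N^{-1}\|f\|_2^2\|g\|_2^2.
\end{equation}

On the other hand, the product of the two multipliers in \eqref{eq:J} equals
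\[
\iint e\big(\eta(t-s)+\zeta(P(t)-P(s))+\xi(s-P(s))\big)\,\chi(t)\chi(s)\,dt\,ds.
\]
Integrating first in $\eta$ and $\zeta$, we see that $J(\xi)$ is exactly the integral in \eqref{eq:osc} with $F=F_\xi$ and $G=G_\xi$. Hence
\begin{equation}\label{eq:large}
|J(\xi)|\lesssim|\xi|^{-1/2}\|F_\xi\|_2\|G_\xi\|_2.
\end{equation}

By Plancherel's theorem, $\int\|F_\xi\|_2^2\,d\xi=\|f\|_2^4$ and $\int\|G_\xi\|_2^2\,d\xi=\|g\|_2^4$. Use \eqref{eq:small} for $|\xi|\le R$, and \eqref{eq:large} with Cauchy--Schwarz for $|\xi|>R$. The result is
\[
\|T(f,g)\|_2^2\lesssim\big(RN^{-1}+R^{-1/2}\big)\|f\|_2^2\|g\|_2^2.
\]
The choice $R=N^{2/3}$ proves \eqref{eq:smoothing}. \qed

\section{\bf The bilinear oscillatory integral: Proof of Lemma \ref{lem:osc}}\label{sec:osc}

The natural variables $t-s$ and $P(t)-P(s)$ degenerate on the diagonal $t=s$. We shall see that the degeneracy disappears if we use their logarithms. This does the job of the dyadic rescaling that is customary for degenerate oscillatory integrals, as in Phong and Stein \cite{PS94}.

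\medskip
{\it Step 1: the choice of $I$.} The rational function
\[
\rho:=\frac{P'(P'-1)}{P''}
\]
grows like $|t|^{\deg P}$ at infinity, so it is not constant. Thus $P'(t_0)$, $P''(t_0)$ and $\rho'(t_0)$ are all nonzero for all but finitely many $t_0$. Fix such a $t_0$. For $(t,s)$ near $(t_0,t_0)$ put
\[
u:=t-s,\qquad r:=\log\Big|\frac{P(t)-P(s)}{t-s}\Big|.
\]
The quotient is a polynomial in $(t,s)$ which equals $P'(s)$ on the diagonal. So $r$ is smooth, and $P(t)-P(s)=\sigma ue^r$, where $\sigma$ is the sign of $P'(t_0)$. Along the diagonal $u=0$ we have $dr/ds=P''(s)/P'(s)\ne0$. Therefore $(u,r)$ are smooth coordinates near $(t_0,t_0)$. Let $(0,r_0)$ be the coordinates of that point.

Write $s-P(s)=\psi(u,r)$. On the diagonal $\partial_r=(P'/P'')\,d/ds$, so
\[
\psi_r(0,r)=-\rho(s),\qquad\psi_{rr}(0,r)=-\frac{P'(s)\rho'(s)}{P''(s)}.
\]
In particular $\psi_{rr}(0,r_0)\ne0$. Choose $\kappa>0$ so small that the closure of the square $Q=\{|u|<\kappa,\ |r-r_0|<\kappa\}$ lies in the coordinate patch, and
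\begin{equation}\label{eq:nondeg}
u\psi_{ur}-\psi_{rr}\ne0\quad\text{on }\overline Q.
\end{equation}
Let $I\ni t_0$ be an open interval so short that $I\times I$ is mapped into $Q$ and $P''\ne0$ on $\overline I$. Then $\chi(t)\chi(s)\,dt\,ds=a(u,r)\,du\,dr$ for a real $a\in C_c^\infty(Q)$, and the integral in \eqref{eq:osc} is
\begin{equation}\label{eq:ur}
\iint F(u)\,G(\sigma ue^r)\,e(\xi\psi(u,r))\,a(u,r)\,du\,dr.
\end{equation}

\medskip
{\it Step 2: logarithmic variables.} On each of the two halves $\pm u>0$ substitute
\[
u=\pm e^p,\qquad r=q-p,\qquad du\,dr=e^{p/2}e^{q/2}e^{-r/2}\,dp\,dq.
\]
That half of \eqref{eq:ur} becomes
\begin{equation}\label{eq:pq}
\iint_\Omega\widetilde F(p)\,\widetilde G(q)\,e(\xi\Phi(p,q))\,A(p,q)\,dp\,dq,
\end{equation}
where $\Omega=\{p<\log\kappa,\ |q-p-r_0|<\kappa\}$ and
\[
\widetilde F(p)=e^{p/2}F(\pm e^p),\quad\widetilde G(q)=e^{q/2}G(\pm\sigma e^q),\quad
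\Phi=\psi(u,r),\quad A=e^{-r/2}a(u,r).
\]
Note that $\Omega$ is convex, $\|\widetilde F\|_2\le\|F\|_2$ and $\|\widetilde G\|_2\le\|G\|_2$. Since $\partial_p=u\partial_u-\partial_r$ and $\partial_q=\partial_r$, each derivative of $\Phi$ and of $A$ is bounded on $\Omega$. Moreover $\Phi_{pq}=u\psi_{ur}-\psi_{rr}$. By \eqref{eq:nondeg}, this has constant sign and is bounded away from zero on $\Omega$.

\medskip
{\it Step 3: H\"ormander's argument.} By Cauchy--Schwarz in $q$, the squared modulus of \eqref{eq:pq} is at most
\begin{equation}\label{eq:TT}
\|G\|_2^2\iint|\widetilde F(p)|\,|\widetilde F(p')|\,|K(p,p')|\,dp\,dp',
\end{equation}
where
\[
K(p,p'):=\int e\big(\xi(\Phi(p,q)-\Phi(p',q))\big)\,A(p,q)A(p',q)\,dq.
\]
Here $q$ runs over the interval where $(p,q)$ and $(p',q)$ both lie in $\Omega$. This interval has length at most $2\kappa$, and the amplitude is compactly supported in it. By convexity,
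\[
\Phi(p,q)-\Phi(p',q)=(p-p')\,\theta(q),\qquad\theta(q):=\int_0^1\Phi_p\big(p'+\lambda(p-p'),q\big)\,d\lambda.
\]
Step 2 shows that $|\theta'|\gtrsim1$ and $|\theta''|+|\theta'''|\lesssim1$, uniformly in $p$ and $p'$. The trivial bound and two integrations by parts now give
\[
|K(p,p')|\lesssim(1+|\xi|\,|p-p'|)^{-2}.
\]
By Young's inequality, \eqref{eq:TT} is $\lesssim|\xi|^{-1}\|F\|_2^2\|G\|_2^2$. This proves \eqref{eq:osc}. \qed

\section{\bf Existence of patterns: Proof of Theorem \ref{thm:main}}\label{sec:patterns}

After decreasing $\delta$, we may assume that $P(t)\notin\{0,t\}$ for $0<t<\delta$. The three points are then automatically distinct. Suppose that the theorem fails. Then there are exponents $\alpha_n\to1$ in $[\frac9{10},1)$, closed sets $E_n\subset[0,1]$, and probability measures $\mu_n$ on $E_n$ satisfying \eqref{A} with $\alpha=\alpha_n$, such that no $E_n$ contains $x,x+t,x+P(t)$ with $0<t<\delta$.

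\medskip
{\it Step 1: the limit has a positive count.} Pass to a subsequence along which $\mu_n$ converges weakly to a probability measure $\mu$ on $[0,1]$. Every open interval $U$ of length at most one satisfies $\mu(U)\le\liminf\mu_n(U)\le C_1|U|$. So $d\mu=f\,dx$, with $0\le f\le C_1$ and $\int f=1$. The function
\[
H(t):=\int f(x)f(x+t)f(x+P(t))\,dx
\]
is continuous, because $f$ is bounded and translation is continuous in $L^1$. Also $H(0)=\int f^3>0$. We can therefore pick $t_0\in(0,\delta)$, outside the finite exceptional set of Proposition \ref{prop:smoothing}, with $H(t_0)>0$. Let $I$ be the corresponding interval, and fix a nonnegative $\chi\in C_c^\infty(I\cap(0,\delta))$ with $\chi(t_0)>0$. Put
\[
\Lambda(h_0,h_1,h_2):=\int h_0\,T(h_1,h_2)\,dx.
\]
Then
\begin{equation}\label{eq:positive}
\Lambda(f,f,f)=\int H(t)\chi(t)\,dt>0.
\end{equation}

\medskip
{\it Step 2: the counterexamples have count zero.} Let $\vartheta_\epsilon:=\epsilon^{-1}\mathbf 1_{[0,\epsilon]}$. For each $n$, the continuous function
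\[
\dist(x,E_n)+\dist(x+t,E_n)+\dist(x+P(t),E_n)
\]
has no zero on the compact set $[0,2]\times\supp\chi$. Let $d_n>0$ be its minimum there, choose $0<\epsilon_n<\min(d_n/3,1/n)$, and put $f_n:=\mu_n*\vartheta_{\epsilon_n}$. This bounded function is supported in $[0,2]$, within distance $\epsilon_n$ of $E_n$. Hence
\begin{equation}\label{eq:zero}
\Lambda(f_n,f_n,f_n)=0.
\end{equation}
Moreover $|\widehat{f_n}|\le|\widehat{\mu_n}|\le1$, and $\widehat{f_n}\to\widehat f$ pointwise.

\medskip
{\it Step 3: the count passes to the limit.} For $j\ge0$ let $\Delta_j$ be the Fourier projection onto $\{2^j\le1+|\xi|<2^{j+1}\}$. By bounded convergence, $\Delta_jf_n\to\Delta_jf$ in $L^2$ for each $j$.

Take $\epsilon=2^{-j-2}$. Then $|\widehat{\vartheta_\epsilon}(\xi)|\ge2/\pi$ for $|\xi|\le2^{j+1}$. The function $\mu_n*\vartheta_\epsilon$ has integral one, and by \eqref{A} it is at most $C_1\epsilon^{\alpha_n-1}$. Since $\alpha_n\ge\frac9{10}$, it follows that
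\begin{equation}\label{eq:L2}
\|\Delta_jf_n\|_2^2\lesssim\|\mu_n*\vartheta_\epsilon\|_2^2\le C_1\epsilon^{\alpha_n-1}\lesssim2^{j/10}.
\end{equation}

Proposition \ref{prop:smoothing} with $N=1$ shows that $\Lambda$ is bounded on $L^2\times L^2\times L^2$. Therefore
\begin{equation}\label{eq:sum}
\Lambda(f_n,f_n,f_n)=\sum_{i,j,k\ge0}\Lambda(\Delta_if_n,\Delta_jf_n,\Delta_kf_n),
\end{equation}
and likewise for $f$. Each term converges, as $n\to\infty$, to the corresponding term for $f$.

Let $M=\max(j,k)$. By \eqref{eq:That}, the term indexed by $(i,j,k)$ vanishes unless $i\le M+1$. In that case Proposition \ref{prop:smoothing} with $N=2^M$, together with \eqref{eq:L2}, bounds it by a constant times
\[
2^{-M/6}\,2^{3M/20}=2^{-M/60},
\]
uniformly in $n$. There are $O((M+1)^2)$ such triples for each $M$, so dominated convergence applies to \eqref{eq:sum}. We conclude that $\Lambda(f_n,f_n,f_n)\to\Lambda(f,f,f)$, which contradicts \eqref{eq:positive} and \eqref{eq:zero}. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:FGP}. \qed

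\end{document}
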